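\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{Inside dynamical dilaton black holes with charged matter}\\
\textsf{\large A no-Cauchy-horizon theorem and the space-like singularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-dependent spherical black holes in Brans-Dicke gravity with a Maxwell field and a charged scalar, both coupled to the Brans-Dicke field through $\Phi^{\beta}$. Simulations by Hansen and Yeom indicated that this coupling removes the Cauchy horizon. We prove that, for every $\beta\neq0$ and $\omega>-3/2$, each out-going radial light ray behind the event horizon ends at zero Einstein-frame area. The horizon is assumed to be complete, of bounded area and free of anti-trapped spheres, and the fields must not diverge along it. No smallness, decay rate, convergence to a static solution or sub-extremality is required. For a range of couplings that includes the Type~I and Heterotic inspired models, we also exclude a null singularity issuing from time-like infinity, provided that the black hole loses its scalar field and keeps some charge.
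\end{abstract}

\tableofcontents

\section{Introduction}

The low energy limit of string theory contains a dilaton \cite{Gasperini}, or equivalently a Brans-Dicke field, which can multiply the kinetic terms of gauge fields. This coupling matters inside a charged black hole. In Einstein gravity the charge produces a Cauchy horizon, which becomes singular under perturbations but keeps a positive area \cite{PI,Daf}. Static dilaton black holes have no such horizon \cite{GM}.

Hansen and Yeom \cite{HY1} examined whether the difference persists in the collapse of charged matter; see also \cite{Ann,HY2}. They evolved a family of models labelled by the Brans-Dicke parameter $\omega$ and a matter coupling $\beta$. For $\omega>-3/2$ they observed the following.
\begin{itemize}
\item[--] \textit{Causal structure:} A Cauchy horizon appears for $\beta=0$. For $\beta=1/2$ and $\beta=1$, a space-like singularity approaches the event horizon instead.
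\item[--] \textit{Response of the Brans-Dicke field:} For $\beta>0$, the charge drives the field towards weak coupling.
\end{itemize}
A Cauchy horizon lies at infinite advanced time, so a finite grid cannot exclude it. The static no-inner-horizon theorems cannot exclude it either, since the interior need not become static. Chew and Yeom \cite{CY} stressed this gap and asked for an analytic treatment.

In this paper we give one, for the full action of \cite{HY1} with its dynamical charge. Under the conditions on the event horizon listed in Section~\ref{sec:ini}, we obtain three results.
\begin{itemize}
\item[--] For all $\beta\ne0$ and $\omega>-3/2$ there is no Cauchy horizon of positive area (Theorem~\ref{thm:one}). The condition $\beta\neq0$ is necessary.
\item[--] For the Type~I and Heterotic models, among others, a black hole that loses its scalar field and keeps some charge has no null boundary at time-like infinity at all (Theorem~\ref{thm:two}).
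\item[--] Inside such a black hole the Brans-Dicke field moves in the direction fixed by the sign of $\beta$, following an explicit profile (Proposition~\ref{prop:response}).
\end{itemize}

The method is to boost the solution along the event horizon. A bounded area leaves only a finite energy flux, and the boosted solutions converge to a homogeneous interior. A Noether current forces the area to zero in that interior, and the Raychaudhuri equations carry this conclusion back to the original black hole.

Section~\ref{sec:rev} reviews the models and earlier theorems. Section~\ref{sec:mod} sets up the double-null equations and the assumptions. Section~\ref{sec:res} contains the results, and Section~\ref{sec:dis} discusses what remains open. The appendices prove an extension criterion (A), the convergence of the boosted solutions (B) and the stability of the singularity (C).

\section{\label{sec:rev}Review of models and earlier results}

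With $c=G=1$, the Jordan-frame action of \cite{HY1} is
\begin{equation}\label{eq:jordan}
S=\frac{1}{16\pi}\int\!\sqrt{-\tilde g}\,d^4x\left[\Phi\tilde R-\frac{\omega}{\Phi}(\nabla\Phi)^2-\Phi^{\beta}\left(2|D\phi|^2+F_{\mu\nu}F^{\mu\nu}\right)\right],
\end{equation}
where $D=\nabla+i\ee A$, $F=dA$, and a factor $\sqrt{4\pi}$ has been absorbed into the complex scalar $\phi$. Dilaton gravity has $\omega=-1$. The Type~IIA, Type~I and Heterotic inspired models have $\beta=0$, $1/2$ and $1$, respectively. We assume $\omega>-3/2$ and allow any real $\ee$.

\paragraph{Homogeneous interiors} For static black holes with charged hair, inner horizons were excluded in \cite{CLY,HHKS} by means of conserved scaling charges. We take from these works the idea of using a scaling current. Collapse to a space-like singularity was proved for homogeneous hairy interiors in \cite{VdM21,LVdM}.

\paragraph{Dynamical interiors} For a neutral scalar without a Maxwell field, the singularity is space-like \cite{Chr,AG}. With a Maxwell field and no dilaton coupling, a Cauchy horizon forms when the event horizon settles down to a charged sub-extremal one \cite{Daf,VdM18}, possibly next to a space-like singularity \cite{VdM25}. We know of no earlier theorem that excludes the Cauchy horizon for time-dependent dilaton black holes with charged matter.

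\paragraph{Tools} Our extension criterion is the analogue of that of Kommemi \cite{Kom}. Appendix~B uses the red-shift mechanism familiar from \cite{DR}. Appendix~C uses the sign structure of the wave equation in a trapped region, as in \cite{Daf}, and its restrictions on the couplings are sub-criticality conditions of the type found in \cite{DHN,Li}. We prove all the estimates that we need. Only local existence and uniqueness for the characteristic initial value problem is taken as known.

\section{\label{sec:mod}Model and assumptions}

\subsection{Einstein frame}

Put $g=\Phi\tilde g$ and $\psi=\pm\frac12\sqrt{2\omega+3}\,\log\Phi$. Then (\ref{eq:jordan}) becomes
\begin{equation}
S=\frac{1}{16\pi}\int\!\sqrt{-g}\,d^4x\left[R-2(\nabla\psi)^2-2e^{2b\psi}|D\phi|^2-e^{2a\psi}F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
with $e^{2a\psi}=\Phi^\beta$ and $e^{2b\psi}=\Phi^{\beta-1}$. For $\beta\neq0$ we choose the sign so that
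\begin{equation}
a=\frac{|\beta|}{\sqrt{2\omega+3}}>0,\qquad \frac ba=\frac{\beta-1}{\beta}.
\end{equation}

\subsection{Double-null equations}

We write $g=-\alpha^2du\,dv+r^2d\Omega^2$. Thus $r^2=\Phi\tilde r^2$, where $\tilde r$ is the Jordan-frame area radius. The Maxwell field is electric, with charge $Q$ defined by $F_{uv}=\alpha^2Qe^{-2a\psi}/2r^2$. Introduce
\begin{equation}
k=\ee e^{-a\psi},\qquad q=Qe^{-a\psi},\qquad y=e^{b\psi}\phi,\qquad E=q^2/r^2,
\end{equation}
and two vectors in the Euclidean space $\mathbb R\times\mathbb C$,
\begin{equation}
Z=\left(r\psi_{,u},\;re^{b\psi}D_u\phi\right),\qquad Y=\left(r\psi_{,v},\;re^{b\psi}D_v\phi\right).
\end{equation}
The Einstein equations are
\begin{gather}
(r^2)_{,uv}=-\tfrac12\alpha^2(1-E),\label{eq:r}\\
\partial_u\left(\frac{r_{,u}}{\alpha^2}\right)=-\frac{|Z|^2}{r\alpha^2},\qquad
\partial_v\left(\frac{r_{,v}}{\alpha^2}\right)=-\frac{|Y|^2}{r\alpha^2},\label{eq:ray}\\
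r^2(\log\alpha^2)_{,uv}=-2\langle Y,Z\rangle+2r_{,u}r_{,v}+\tfrac12\alpha^2-\alpha^2E.\label{eq:alpha}
\end{gather}
The scalar field equations are
\begin{equation}\label{eq:wave}
\begin{aligned}
r\,\partial_vZ_1&=-r_{,u}Y_1+b\re(Z_2\overline{Y_2})+\tfrac a4\alpha^2E,&
rD_vZ_2&=-(r_{,u}+bZ_1)Y_2-\tfrac i4\alpha^2kqy,\\
r\,\partial_uY_1&=-r_{,v}Z_1+b\re(Z_2\overline{Y_2})+\tfrac a4\alpha^2E,&
rD_uY_2&=-(r_{,v}+bY_1)Z_2+\tfrac i4\alpha^2kqy.
\end{aligned}
\end{equation}
The definitions and the Maxwell equation give $\ee F_{uv}=\alpha^2kq/2r^2$ and
\begin{equation}\label{eq:transport}
k_{,u}=-\frac{akZ_1}{r},\qquad D_uy=\frac{bZ_1y+Z_2}{r},\qquad q_{,u}=-\frac{aqZ_1}{r}+rk\im(\bar yZ_2).
\end{equation}
The $v$-derivatives follow by replacing $Z$ with $Y$ and reversing the sign of the last term.

Two consequences will be used repeatedly. First, the terms containing $b$ cancel in the derivatives of $|Z|^2$ and $|Y|^2$. With $f=(aE+|kqy|)/4r$, this gives
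\begin{equation}\label{eq:norm}
\partial_v|Z|\le\frac{|r_{,u}|}{r}|Y|+\alpha^2f,\qquad \partial_u|Y|\le\frac{|r_{,v}|}{r}|Z|+\alpha^2f.
\end{equation}
Second, put $J_u=r\left(Z_1-b\re(\bar yZ_2)\right)$ and $J_v=r\left(Y_1-b\re(\bar yY_2)\right)$. This is the current of the scaling $(\psi,\phi)\to(\psi+\lambda,e^{-b\lambda}\phi)$, a symmetry broken only by the Maxwell term. Equations (\ref{eq:wave}) and (\ref{eq:transport}) yield
\begin{equation}\label{eq:current}
\partial_uJ_v+\partial_vJ_u=\tfrac12a\alpha^2E.
\end{equation}
The source has a fixed sign, whatever the charged scalar does.

Let $m=1+|k|+|q|+|y|$. Throughout, $C$ is a positive constant that may change from line to line.

\begin{lemma}\label{lem:length}
On an in-going null segment with $r\le R$, let $\ell=\int|Z|r^{-1}du$, and let the subscript $\mathrm{in}$ denote values at one endpoint. On the whole segment,
\[
|k|\le|k_{\rm in}|e^{a\ell},\qquad |y|\le(|y_{\rm in}|+\ell)e^{|b|\ell},\qquad m\le Cm_{\rm in}^2e^{C\ell},
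\]
with $C=C(a,b,R)$. The same holds on out-going segments with $\ell=\int|Y|r^{-1}dv$.
\end{lemma}
\begin{proof}
Apply Gronwall's inequality to (\ref{eq:transport}), first for $k$ and $y$ and then for $q$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
On an in-going segment with $r_{,u}<0$ and $0<r_0\le r\le R$, let $\Lambda=\int|Z|^2(r|r_{,u}|)^{-1}du$, integrated from the past endpoint. Then
\[
\frac{\alpha^2}{|r_{,u}|}=\left(\frac{\alpha^2}{|r_{,u}|}\right)_{\rm in}e^{-\Lambda},\qquad m^3\le Ce^{\Lambda/4},
\]
where $C$ depends only on $a$, $b$, $r_0$, $R$ and a bound for $m_{\rm in}$.
\end{lemma}
\begin{proof}
The identity is (\ref{eq:ray}). The Cauchy-Schwarz inequality gives $\ell^2\le\Lambda\log(R/r_0)$. Hence $m\le Ce^{C\sqrt\Lambda}$ by Lemma~\ref{lem:length}.
\end{proof}

\subsection{\label{sec:ini}Initial conditions and assumptions}

Smooth data with $r>0$, satisfying the constraints, are given on the event horizon $\cH=\{u=0,\ v\ge1\}$ and on an in-going segment $\{v=1,\ 0\le u\le U\}$. We set $\alpha=1$ on both, so that $u$ and $v$ are affine parameters there. The gauge is $A_u=0$, with $A_v=0$ on $\cH$.

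\paragraph{In-going direction} No further condition is imposed.

\paragraph{Out-going direction} We assume the following.
\begin{description}
\item[(A1)] $\cH$ is future complete, so that $v$ ranges over $[1,\infty)$, and $r$ is bounded on $\cH$.
\item[(A2)] $r_{,u}<0$ on $\cH$.
\item[(A3)] $\Phi^{-\beta}+\Phi^{\beta-1}|\phi|^2$ stays bounded along some sequence $v_n\to\infty$ on $\cH$.
\end{description}
For the finer results we strengthen (A3).
\begin{description}
\item[(A4)] The sequence in (A3) can be chosen so that $y\to0$ and $\liminf|q|>0$ along it.
\end{description}
These conditions are easy to meet. For example, prescribe $\psi$ and $\phi$ on $\cH$ with
\[
|\psi|+|\phi|+v|\psi_{,v}|+v|\phi_{,v}|\le\varepsilon(1+\log v)^{-\nu},\qquad \nu>1/2,
\]
and solve (\ref{eq:ray}) for $r$ with a positive limit. If $0<E(0,1)<1$, $r_{,u}(0,1)<0$ and $\varepsilon$ is small, then (A1)--(A4) hold.

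\paragraph{Maximal development} Let $\cD\subset[0,U]\times[1,\infty)$ be the largest relatively open past set on which a smooth solution with $r>0$ exists. It contains a neighbourhood of the initial segments. The out-going ray labelled by $u$ lies in $\cD$ for $1\le v<v_\infty(u)$, where $v_\infty\le\infty$ is non-increasing and tends to infinity as $u\to0$. By (A2) and (\ref{eq:ray}), $r_{,u}<0$ throughout $\cD$. Appendix~A proves the following criterion, valid for any maximal development.

\begin{lemma}\label{lem:ext}
Suppose that a compact null rectangle, with its future corner removed, lies in the maximal development. If $r_{,u}<0$ and $\inf r>0$ on this set, then the corner also lies in the maximal development.
\end{lemma}

\section{\label{sec:res}Causal structures and the Brans-Dicke field}

\subsection{The limit interior}

Fix $r_+>0$, $k_0,q_0\in\mathbb R$ and $y_0\in\mathbb C$ with $E_0=q_0^2/r_+^2\le1$. On the two half-axes bounding $\{u,v\ge0\}$, prescribe the constant data
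\begin{equation}\label{eq:const}
(r,\alpha,\psi,k,q,y)=(r_+,1,0,k_0,q_0,y_0),\qquad A_u=0,\qquad A_v|_{u=0}=0.
\end{equation}
They satisfy the constraints. We call their maximal development the \emph{limit interior}.

The data are invariant under the boosts $(u,v)\to(u/L,Lv)$. By uniqueness, the development is a region $\{uv<s_*\}$ with $0<s_*\le\infty$, and the fields in (\ref{eq:const}) depend only on $s=uv$. So do $T=u|Z|$ and $j=uJ_u=vJ_v$. Let a dot denote $d/dt$ with $t=\log s$, and put $\Sigma=s\alpha^2$ and $p=-r\dot r$. Equations (\ref{eq:r}), (\ref{eq:ray}) and (\ref{eq:current}) become
\begin{equation}\label{eq:ode}
\dot p=\tfrac14\Sigma(1-E),\qquad \frac{d}{dt}\left(\frac{\dot r}{\Sigma}\right)=-\frac{T^2}{r\Sigma},\qquad \frac{dj}{dt}=\tfrac a4\Sigma E.
\end{equation}
Both $p$ and $j$ vanish as $t\to-\infty$.

\begin{proposition}\label{prop:limit}
If $a>0$, then $\dot r<0$ for $0<s<s_*$, and $r\to0$ as $s\to s_*$.
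\end{proposition}
\begin{proof}
The ratio $\dot r/\Sigma$ is non-increasing and starts from $-(1-E_0)/4r_+\le0$. If $E_0=1$, then (\ref{eq:wave}) gives $d\psi/ds=a/4r_+^2\ne0$ at $s=0$, so the ratio becomes negative at once. Thus $\dot r<0$.

Suppose that $r\ge r_0>0$. Lemma~\ref{lem:ext} then gives $s_*=\infty$. Apply Lemma~\ref{lem:Lambda} on the ray $v=1$, $u\ge1$, where $\dot\Lambda=T^2/p$. For $t\ge0$ we obtain
\[
|\dot p|\le C|\dot r|e^{-\Lambda/2},\qquad 1+b^2|y|^2\le Ce^{\Lambda/4}.
\]
The first bound shows that $p$ converges. The limit is zero, because $\int_0^\infty p\,dt<\infty$. Integrating back from infinity and using that $\Lambda$ is non-decreasing gives $p\le Ce^{-\Lambda/2}$.

On the other hand, (\ref{eq:ode}) implies
\[
j=\frac a4\int_{-\infty}^t\Sigma\,dt'-ap,
\]
so $j\ge1/C$ for large $t$. The definition of the current gives $j^2\le r^2T^2(1+b^2|y|^2)$. Hence $T^2\ge e^{-\Lambda/4}/C$, and
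\[
\dot\Lambda=T^2/p\ge e^{\Lambda/4}/C.
\]
Therefore $\Lambda$ diverges at a finite value of $t$, which contradicts $s_*=\infty$.
\end{proof}

\paragraph{Case $y_0=0$, $q_0\neq0$} Now $\phi\equiv0$ and $q=q_0e^{-a\psi}$, and the equations integrate explicitly, as they do for the static solutions of \cite{GM}. Let a prime denote $d/d\tau=r^2\,d/dt$. Equations (\ref{eq:r})--(\ref{eq:wave}) give
\[
(\log r^2)''=-\tfrac12r^2\Sigma(1-E),\qquad(\log\Sigma)''=-\tfrac12r^2\Sigma E,\qquad\psi''=\tfrac a4r^2\Sigma E.
\]
The vector $\left((\log r^2)',(\log\Sigma)',\psi'\right)$ tends to $(0,r_+^2,0)$ as $\tau\to-\infty$. The functions $r^2\Sigma$ and $r^2\Sigma E=q_0^2\Sigma e^{-2a\psi}$ obey decoupled Liouville equations, with solutions
\begin{equation}\label{eq:explicit}
r^2\Sigma=\frac{r_+^4}{\cosh^2\left(r_+^2(\tau-\tau_1)/2\right)},\qquad
r^2\Sigma E=\frac{r_+^4}{(1+a^2)\cosh^2\left(r_+^2(\tau-\tau_2)/2\right)}
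\end{equation}
for constants $\tau_1,\tau_2$. Integrating once, we find that as $\tau\to+\infty$,
\[
\left((\log r^2)',(\log\Sigma)',\psi'\right)\longrightarrow\frac{r_+^2}{1+a^2}\left(-2a^2,\;a^2-1,\;a\right)
\]
exponentially fast. Thus $s_*<\infty$. With $\gamma=1/a$, we have as $s\to s_*$
\begin{equation}\label{eq:kasner}
p\to p_*=\frac{a^2r_+^2}{1+a^2},\qquad\frac{r\dot\psi}{|\dot r|}\to\gamma,\qquad e^{\psi}\asymp r^{-\gamma},\qquad\frac{\Sigma}{|\dot r|}\asymp r^{\gamma^2}.
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants.

\subsection{Causal structures}

Return to a dynamical black hole. Its \emph{$n$-th boosted solution} is obtained by using the coordinates $(v_nu,\,v/v_n)$ and subtracting $\psi(0,v_n)$ from $\psi$. We rescale $\phi$, $A$ and $\ee$ at the same time, so that $k$, $q$, $y$ and $\ee A$ are unchanged. The next statement is proved in Appendix~B.

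\begin{proposition}\label{prop:conv}
Assume {\rm(A1)--(A3)}. After passing to a subsequence, there is a limit interior with $(k_0,q_0,y_0)=\lim(k,q,y)(0,v_n)$, $r_+=\sup_{\cH}r$ and $E_0\le1$, which has the following property. Let $0<v_0<v_1$ and $0<u_1<s_*/v_1$. For large $n$, the $n$-th boosted solution exists on $[0,u_1]\times[v_0,v_1]$. On this rectangle
\[
r,\ \alpha,\ \psi,\ k,\ q,\ y,\ r_{,u},\ r_{,v},\ Z
\]
converge uniformly to their values in the limit interior, and $Y$ converges in $L^1$ on each out-going segment.
\end{proposition}

\subsubsection{All couplings $\beta\neq0$}

\begin{theorem}\label{thm:one}
Let $\omega>-3/2$ and $\beta\ne0$, and assume {\rm(A1)--(A3)}. Then for every $u\in(0,U]$,
\[
\lim_{v\to v_\infty(u)}r(u,v)=0.
\]
Each of these rays eventually consists of trapped spheres and has finite affine length. Along it, a curvature component of $g$ in a parallel frame grows at least like $r^{-2}$.
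\end{theorem}
\begin{proof}
Suppose first that $v_\infty(u)=\infty$, and let $\varepsilon>0$. By Proposition~\ref{prop:limit}, there is $s_0<s_*$ at which the limit interior has $r<\varepsilon$ and $\dot r<0$. By Proposition~\ref{prop:conv}, for large $n$ the original solution satisfies
\[
r<\varepsilon,\qquad r_{,v}<0\qquad\text{at }(s_0/v_n,\,v_n),
\]
and also $s_0/v_n<u$. The sign of $r_{,v}$ persists to the future by (\ref{eq:ray}). Hence $r(s_0/v_n,v)<\varepsilon$ for all $v\ge v_n$. Since $r_{,u}<0$, also $r(u,v)<\varepsilon$ for all $v\geq v_n$.

Suppose next that $v_\infty(u)<\infty$. Among the points of $[0,u]\times[1,v_\infty(u)]$ outside $\cD$, take one with the least sum of coordinates. It lies on the line $v=v_\infty(u)$, and by Lemma~\ref{lem:ext} we have $\inf r=0$ on its past. Since $r_{,u}<0$, it follows that $\liminf_{v\to v_\infty(u)}r(u,v)=0$.

In both cases $r_{,v}<0$ somewhere on the ray. By (\ref{eq:ray}), $r$ is concave in the affine parameter. It therefore decreases from that point on and reaches zero in finite affine length. Finally, the planes tangent to the spheres are parallel along the ray, and their sectional curvature is $(1+4r_{,u}r_{,v}/\alpha^2)/r^2\ge r^{-2}$.
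\end{proof}

In Jordan-frame terms, $\Phi\tilde r^2\to0$ along every such ray. So the ray cannot end at a horizon where $\tilde r$ and $\Phi$ both have positive limits. The theorem includes horizons that approach the extremal value $E_0=1$, that lose all their charge, or that keep a scalar field.

\subsubsection{Type I and Heterotic models}

Theorem~\ref{thm:one} still permits a null boundary at $v=\infty$ on which $r=0$. We now exclude it.

\begin{theorem}\label{thm:two}
Let $\omega>-3/2$, and assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. Suppose that
\begin{equation}\label{eq:range}
\beta\ge1,\qquad\text{or}\qquad\beta<-1,\qquad\text{or}\qquad\tfrac13<\beta<1\ \text{ and }\ 3\beta^2<2\omega+3.
\end{equation}
Then $v_\infty(u)<\infty$ for every $u\in(0,U]$.
\end{theorem}
\begin{proof}
Condition (\ref{eq:range}) says that $|b|<2a$, and that either $b\ge0$ or $a^2<1/3$. By (A4), the limit interior has $y_0=0$ and $q_0\ne0$, so it ends on the hyperbola $uv=s_*<\infty$ with the behaviour (\ref{eq:kasner}).

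Suppose that $v_\infty(u)=\infty$ for some $u>0$. Then any compact subset of $\{u,v>0\}$ lies in the domain of the $n$-th boosted solution for large $n$. Appendix~C shows that this fails for a small square straddling the hyperbola.
\end{proof}

The singularity $r=0$ thus runs into time-like infinity, and the past of each of its points meets $\cH$ in a bounded set. This is the sense in which it is space-like, as in \cite{VdM21}.

\paragraph{Summary of causal structures}
\begin{description}
\item[-- $\beta=0$ (Type IIA):] A Cauchy horizon can occur. A sub-extremal Reissner-Nordstr\"om solution with constant $\Phi$ and $\phi=0$ satisfies (A1)--(A4) and has one. Dynamical examples with $\phi=0$ follow from \cite{Daf}.
\item[-- $\beta=1/2$ (Type I):] Theorem~\ref{thm:one} holds for all $\omega>-3/2$. Theorem~\ref{thm:two} holds for $\omega>-9/8$, which includes the string value $\omega=-1$.
\item[-- $\beta=1$ (Heterotic):] Both theorems hold for all $\omega>-3/2$.
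\end{description}

\subsection{Response of the Brans-Dicke field}

\begin{proposition}\label{prop:response}
Let $\omega>-3/2$ and $\beta\ne0$, and assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. Along a subsequence, for every $0<s<s_*$,
\[
\left(\frac{\Phi(s/v_n,v_n)}{\Phi(0,v_n)}\right)^{\beta}\longrightarrow e^{2a\psi(s)},
\]
where $\psi(s)$ belongs to the solution {\rm(\ref{eq:explicit})}. The limit increases strictly from $1$ and grows like $r^{-2}$ as $s\to s_*$.
\end{proposition}
\begin{proof}
The convergence is Proposition~\ref{prop:conv}. The limit increases because $\psi''>0$ and $\psi'(-\infty)=0$. Its growth follows from (\ref{eq:kasner}).
\end{proof}

At these late times the interior is driven to weak coupling (large $\Phi$) if $\beta>0$, and to strong coupling if $\beta<0$. This agrees with \cite{HY1,HY2}. The statement concerns fixed $s<s_*$, and it does not assert that $\Phi$ stays monotonic all the way to the singularity.

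\section{\label{sec:dis}Discussion}

We have shown that an arbitrarily weak coupling $\Phi^\beta$ removes the Cauchy horizon of a dynamical black hole, even when charged matter changes the charge in the interior. The cause is the signed source in (\ref{eq:current}). In the limit interior it prevents the scalar fields from coming to rest, and their kinetic energy focuses the area to zero. The simulations of \cite{HY1} without a Cauchy horizon had $\beta\in\{1/2,1\}$ and $\omega\in\{0,-1,-1.4\}$. Theorem~\ref{thm:one} covers all six of these parameter choices, and Theorem~\ref{thm:two} covers all except $(\beta,\omega)=(1/2,-1.4)$.

Several questions remain. Our assumptions concern the event horizon, and we have not derived them from Cauchy data for a collapse. If (A4) or (\ref{eq:range}) fails, a null singularity of zero area at $v=\infty$ is not excluded. Theorem~\ref{thm:two} gives neither the Kasner exponents along the singularity nor the absence of bounded null pieces within it. Finally, the ghost range $\omega<-3/2$ needs a different method, because the right-hand sides of (\ref{eq:ray}) then lose their sign.

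\section*{Appendix A. Extension criterion}

We prove Lemma~\ref{lem:ext}. The two past sides of the rectangle are compact, and $r$ lies between two positive constants. Lemma~\ref{lem:Lambda} gives
\[
\alpha^2(1+E+f)\le C|r_{,u}|.
\]
By (\ref{eq:r}), $|\partial_v\log(r|r_{,u}|)|\le C$, so $|r_{,u}|$ is bounded above and away from zero. Hence $\alpha^2(1+E+f)\le C$, and (\ref{eq:r}) bounds $r_{,v}$.

Now (\ref{eq:norm}) reads $\partial_v|Z|\le C(|Y|+1)$ and $\partial_u|Y|\le C(|Z|+1)$. Gronwall's inequality in $u+v$ bounds $Y$ and $Z$. Then $\Lambda$ and $\ell$ are bounded, so $\log\alpha$, $\psi$ and $m$ are bounded. Equation (\ref{eq:alpha}) bounds the first derivatives of $\log\alpha$, and the formula for $F_{uv}$ bounds $\ee A_v$.

The differentiated equations are linear in the highest derivatives, so all derivatives are bounded by induction. Local existence, started from null segments close enough to the corner, continues the solution to a neighbourhood of it. \qed

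\section*{Appendix B. Convergence of the boosted solutions}

We prove Proposition~\ref{prop:conv}. Collect the unknowns as
\[
\mathbf W=(r,\log\alpha^2,\psi,k,q,y),\qquad\mathbf Z=\left(r_{,u},(\log\alpha^2)_{,u},Z\right),\qquad\mathbf Y=(r_{,v},\ee A_v,Y).
\]

\paragraph{Step 1: the event horizon} On $\cH$ we have $r_{,vv}=-|Y|^2/r$. Since $r$ is positive, concave and bounded on $[1,\infty)$, it increases to a limit $r_+$, and $vr_{,v}\to0$. Integration by parts gives $\int_1^\infty(v-1)|Y|^2r^{-1}dv=r_+-r(0,1)$. Hence
\begin{equation}\label{eq:flux}
\int_1^\infty v|Y|^2dv<\infty,\qquad
\int_{v'}^{v''}|Y|\,dv\le\left(\log\frac{v''}{v'}\right)^{1/2}\left(\int_{v'}^\infty v|Y|^2dv\right)^{1/2}.
\end{equation}
Integrating (\ref{eq:r}) along $\cH$ and using (A2), we get
\begin{equation}\label{eq:average}
\int_1^vE\,dv'\le v+C.
\end{equation}
So for large $n$ there is a point of $[v_n/2,v_n]$ where $E\le3$. By (A3), (\ref{eq:flux}) and Lemma~\ref{lem:length}, $k$ and $y$ are uniformly bounded on this interval, and then so is $q$. Pass to a subsequence on which $(k,q,y)(0,v_n)$ converges.

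From now on we use the boosted coordinates, in which the initial in-going segment lies at $v=1/v_n$. The quantities $\int v|Y|^2dv$ and $vr_{,v}$ are boost invariant. On $u=0$, (\ref{eq:flux}) and (\ref{eq:transport}) show that $\mathbf W$ converges to the constants (\ref{eq:const}), locally uniformly in $v\in(0,\infty)$. Also $r_{,v}\to0$ locally uniformly, and $\mathbf Y\to0$ in $L^1_{\rm loc}$. Passing to the limit in (\ref{eq:average}) gives $E_0\le1$. Finally, Lemma~\ref{lem:length} gives, uniformly in $n$,
\begin{equation}\label{eq:drift}
m(0,v)\le C\exp\left(C\sqrt{\log(1/v)}\right),\qquad 1/v_n\le v\le1.
\end{equation}

The estimates of the next two steps hold, with the same constants, on every sub-rectangle of $[0,u_1]\times[1/v_n,v_1]$ that has the same past corner and lies in the development. They keep $r$ bounded below. Lemma~\ref{lem:ext} therefore shows that the whole rectangle lies in the development.

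\paragraph{Step 2: early times} We claim that, for all small $\delta$ and all $n$ large depending on $\delta$,
\begin{equation}\label{eq:early}
|\mathbf Z|\le Cv^{7/8}\qquad\text{on }[0,u_1]\times[1/v_n,\delta],
\end{equation}
with $C$ independent of $n$ and $\delta$.

On the initial segment, the boost gives $|\mathbf Z|\le C/v_n=Cv$. Make the bootstrap assumptions $|\mathbf Z|\le v^{1/2}$ and $\alpha^2\le2$. For small $\delta$, these keep $r$ above a fixed positive constant and give $\ell\le1$ on in-going rays. Lemma~\ref{lem:length} and (\ref{eq:drift}) then yield $1+E+f\le Cv^{-1/8}$.

Integrating (\ref{eq:r}) in each direction gives $|r_{,u}|\le Cv^{7/8}$ and $|r_{,v}|\le C/v$. The second inequality of (\ref{eq:norm}) gives
\[
|Y(u,v)|\le|Y(0,v)|+Cv^{-1/2}.
\]
By the Cauchy-Schwarz inequality and (\ref{eq:flux}), it follows that
\[
\int_{1/v_n}^v(v')^{7/8}|Y(u,v')|\,dv'\le Cv^{7/8}.
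\]
The first inequality of (\ref{eq:norm}) now gives $|Z|\le Cv^{7/8}$, and then (\ref{eq:alpha}) gives $|(\log\alpha^2)_{,u}|\le Cv^{7/8}$. For small $\delta$, these bounds strictly improve both bootstrap assumptions. This proves (\ref{eq:early}).

\paragraph{Step 3: comparison} The evolution equations have the form
\[
\partial_u\mathbf W=L(\mathbf W)\mathbf Z,\qquad
\partial_u\mathbf Y=F_0(\mathbf W)+F_1(\mathbf W)[\mathbf Y,\mathbf Z],\qquad
\partial_v\mathbf Z=G_0(\mathbf W)+G_1(\mathbf W)[\mathbf Y,\mathbf Z].
\]
The coefficients are smooth for $r>0$ and independent of $n$, and $F_1$, $G_1$ are bilinear. The limit interior solves the same system and is smooth on $[0,u_1]\times[0,v_1]$. It has $\mathbf Y=0$ on $u=0$ and $\mathbf Z=0$ on $v=0$.

Let $\Delta$ denote the difference between the two solutions. For $\delta\le v\le v_1$, put
\[
z(v)=\sup_{u}|\Delta\mathbf Z(u,v)|,\qquad e_n(v)=|\Delta\mathbf W(0,v)|+|\mathbf Y(0,v)|.
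\]
Assume, as a bootstrap, that $|\Delta\mathbf Z|\le1$ and that $|\Delta\mathbf W|$ is below a small fixed constant. The system is linear in $\mathbf Y$, so integration in $u$ gives
\[
|\Delta\mathbf W|\le C\left(|\Delta\mathbf W(0,v)|+z(v)\right),\qquad|\Delta\mathbf Y|\le C\left(e_n(v)+z(v)\right).
\]
Integration in $v$, with (\ref{eq:early}), then gives
\[
z(v)\le C\delta^{7/8}+C\int_\delta^v(e_n+z)\,dv'.
\]
The constants do not depend on $\delta$ or $n$, and $\int_\delta^{v_1}e_n\,dv\to0$ by Step~1. Gronwall's inequality yields $z\le C\delta^{7/8}+o(1)$ as $n\to\infty$, which closes the bootstrap for small $\delta$ and large $n$.

Letting $n\to\infty$ and then $\delta\to0$ proves the convergence of $\mathbf W$, $\mathbf Z$ and $Y$ on $[0,u_1]\times[v_0,v_1]$. Finally, $\partial_u(rr_{,v})$ depends only on $\mathbf W$, so $r_{,v}$ converges uniformly. \qed

\section*{Appendix C. Stability of the singularity}

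We complete the proof of Theorem~\ref{thm:two}. Write $c=|b|$, so that $0\le c\gamma<2$. Put $\mu=0$ if $b\ge0$ and $\mu=4$ if $b<0$. The assumptions give $\gamma^2-\mu>-1$. Fix $0<\delta<\min(1,\gamma)$ and $\epsilon>0$ so small that
\begin{equation}\label{eq:delta}
c(\gamma+\delta)+2\delta\le2,\qquad(\gamma-\delta)^2-2a\delta-\mu\ge\epsilon-1.
\end{equation}

\paragraph{Step 1: field coordinates} The scalars take values in a space with metric $d\psi^2+e^{2b\psi}|d\phi|^2$. If $b\ge0$, set $(\sigma,\chi)=(\psi,\phi)$. If $b<0$, set
\[
\sigma=\psi+c^{-1}\log(1+c^2|y|^2),\qquad\chi=e^{-c\sigma}y.
\]
This is the inversion in the unit sphere, up to scale, of the upper half-space with coordinates $(e^{c\psi}/c,\phi)$. In both cases the metric becomes $d\sigma^2+e^{2c\sigma}|d\chi|^2$, and the change of coordinates commutes with gauge rotations.

Let $\hat Z=(r\sigma_{,u},\,re^{c\sigma}D_u\chi)$, and define $\hat Y$ likewise. Then $|\hat Z|=|Z|$ and $\hat Z-Z=O(|y||Z|)$ for small $y$, and similarly for $\hat Y$. The scalar field equations are covariant under changes of field coordinates. So $\hat Z$ and $\hat Y$ satisfy (\ref{eq:wave}) with $b$ replaced by $c$, and with the terms proportional to $\alpha^2$ replaced by vectors of the same norm.

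Define the deviations from the Kasner behaviour (\ref{eq:kasner}) by
\[
Z^\circ=\hat Z+(\gamma r_{,u},0),\qquad Y^\circ=\hat Y+(\gamma r_{,v},0).
\]
Using (\ref{eq:r}), we find, up to errors of size $C\alpha^2(1+E+|kqy|)$,
\[
r\,\partial_vZ^\circ_1=-r_{,u}Y^\circ_1+c\re(Z^\circ_2\overline{Y^\circ_2}),\qquad
rD_vZ^\circ_2=-\left((1-c\gamma)r_{,u}+cZ^\circ_1\right)Y^\circ_2 .
\]
The quadratic terms cancel in $\partial_v|Z^\circ|^2$, and $|1-c\gamma|\le1$. The same holds for $Y^\circ$. Therefore
\begin{equation}\label{eq:dev}
\begin{aligned}
r\,\partial_v|Z^\circ|&\le|r_{,u}||Y^\circ|+C\alpha^2(1+E+|kqy|),\\
r\,\partial_u|Y^\circ|&\le|r_{,v}||Z^\circ|+C\alpha^2(1+E+|kqy|).
\end{aligned}
\end{equation}

\paragraph{Step 2: the square} Replace the boosted coordinates by $\log(u/\sqrt{s_*})$ and $\log(v/\sqrt{s_*})$, and call them $u$ and $v$ again. The limit interior now ends at $u+v=0$, where $r^2=(2p_*+o(1))|u+v|$.

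Consider the square $[-3h,2h]^2$. We take $h$ small and then $n$ large, and suppose that the $n$-th boosted solution exists on the whole square. The constants $C$ below are independent of $h$ and $n$.

The two past sides lie in $u+v\le-h$, so Proposition~\ref{prop:conv} and (\ref{eq:kasner}) apply there. On both sides,
\[
r\le C\sqrt h\le1,\qquad-rr_{,u},\,-rr_{,v}\in[0.9p_*,1.1p_*],\qquad|Z^\circ|<\tfrac\delta4|r_{,u}|.
\]
On $u=-3h$ we also have
\[
\alpha^2\le Cr^{\gamma^2}|r_{,u}|,\qquad e^{-2a\psi}\le Cr^2,\qquad|y|\le1,\qquad|Q|\le C,
\]
and $r^2<5p_*h$ for $v\ge h$.

We have no pointwise control of $Y$ on this side. However, the continuous function
\[
\eta(v)=\max\left\{0,\;|Y^\circ|-\tfrac\delta8|r_{,v}|\right\}\Big|_{u=-3h}
\]
tends to zero in $L^1$ as $n\to\infty$. By Fubini's theorem,
\[
\int_h^{2h}\!\int_{-3h}^{w}\frac{\eta(v)}{\sqrt{w-v}}\,dv\,dw\le C\sqrt h\,\|\eta\|_{L^1}.
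\]
So we can choose $v_*\in[h,2h]$, depending on $n$, such that
\begin{equation}\label{eq:G}
G(v)=\int_{-3h}^v\frac{\eta(v')}{\sqrt{v_*-v'}}\,dv'\qquad\text{satisfies}\qquad G(v_*)\to0\quad(n\to\infty).
\end{equation}

\paragraph{Step 3: estimates on in-going rays} On $[-3h,u']\times[-3h,v_*]$, with $u'\le2h$, make the bootstrap assumptions
\begin{equation}\label{eq:boot}
-rr_{,v}\ge p_*/2,\qquad|Z^\circ|\le\delta|r_{,u}|.
\end{equation}
Then $(\gamma-\delta)|r_{,u}|\le|Z|\le(\gamma+\delta)|r_{,u}|$. Integrate from $u=-3h$, where $r\le1$. We get $\ell\le(\gamma+\delta)\log(1/r)$ and, by (\ref{eq:ray}),
\[
\alpha^2\le Cr^{(\gamma-\delta)^2}|r_{,u}|.
\]
Lemma~\ref{lem:length} and (\ref{eq:delta}) give $|y|\le Cr^{\delta-2}$. The rescaled coupling $\ee=k(0,v_n)$ is bounded in $n$, so
\[
|Q_{,u}|\le|\ee|\,r|y||Z|\le Cr^{\delta-1}|r_{,u}|,
\]
and hence $|Q|\le C$.

If $b\ge0$, then $r\psi_{,u}\ge(\gamma-\delta)|r_{,u}|$. If $b<0$, we use only that $\psi$ changes by at most $\ell$. In both cases $e^{-2a\psi}\le Cr^{2-2a\delta-\mu}$. Since $E+|kqy|\le Ce^{-2a\psi}r^{-2}$, the second condition of (\ref{eq:delta}) and the first of (\ref{eq:boot}) yield
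\begin{equation}\label{eq:small}
\alpha^2(1+E+|kqy|)\le Cr^{\epsilon-1}|r_{,u}|\le Cr^\epsilon|r_{,u}||r_{,v}|.
\end{equation}
By (\ref{eq:r}),
\begin{equation}\label{eq:logs}
\left|\partial_u\log(r|r_{,v}|)\right|\le Cr^{\epsilon-1}|r_{,u}|,\qquad
\left|\partial_v\log(r|r_{,u}|)\right|\le Cr^{\epsilon-1}|r_{,v}|.
\end{equation}
These logarithms therefore change by at most $Ch^{\epsilon/2}$ from the past sides. For small $h$,
\begin{equation}\label{eq:rate}
-rr_{,u}\ge\tfrac34p_*,\qquad-rr_{,v}\ge\tfrac34p_*,
\end{equation}
which improves the first assumption in (\ref{eq:boot}).

\paragraph{Step 4: a barrier} Put $\zeta=|Z^\circ|/|r_{,u}|$ and $\theta=(|Y^\circ|-\eta)/|r_{,v}|$. From (\ref{eq:dev}), (\ref{eq:small}), (\ref{eq:logs}) and $\zeta\le1$, we obtain, with a constant $C_1$,
\begin{equation}\label{eq:system}
\partial_v\zeta\le\frac{|r_{,v}|}{r}\left(\theta-\zeta+C_1r^\epsilon\right)+\frac\eta r,\qquad
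\partial_u\theta\le\frac{|r_{,u}|}{r}\left(\zeta-\theta+C_1r^\epsilon(1+|\theta|)\right).
\end{equation}
Since $r(u,v_*)>0$, (\ref{eq:boot}) gives $r^2\ge p_*(v_*-v)$. Thus $\eta/r\le p_*^{-1/2}G'(v)$ for $v<v_*$.

Let $r_1=r(-3h,-3h)$, fix $K>\max(2C_1/\epsilon,\,p_*^{-1/2})$, and define
\[
B=\tfrac\delta4+K(r_1^\epsilon-r^\epsilon)+KG(v).
\]
For small $h$ and large $n$, (\ref{eq:G}) gives $\delta/4\le B\le\delta/2$. We have $\zeta<B$ on $v=-3h$ and $\theta<B$ on $u=-3h$.

Suppose that $\max(\zeta,\theta)\ge B$ somewhere in $v<v_*$, and take a point where this happens whose past contains no other such point. There $\max(\zeta,\theta)=B$. If $\zeta=B$, then (\ref{eq:system}) gives
\[
\partial_v\zeta<K\epsilon r^{\epsilon-1}|r_{,v}|+KG'=\partial_vB.
\]
If $\theta=B$, it gives
\[
\partial_u\theta<K\epsilon r^{\epsilon-1}|r_{,u}|=\partial_uB.
\]
The norm involved is non-zero at this point, so these derivatives exist. Either inequality contradicts the choice of the point. Hence $\zeta\le\delta/2$, also on $v=v_*$ by continuity, and the second assumption in (\ref{eq:boot}) is improved.

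\paragraph{Step 5: conclusion} By continuity in $u'$, (\ref{eq:rate}) holds up to $u=2h$. Along the ray $v=v_*$ we then have
\[
r^2(2h,v_*)\le r^2(-3h,v_*)-\tfrac32p_*\cdot5h<0.
\]
This is impossible, so the solution does not exist on the whole square. \qed

\end{document}
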